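\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\pp}{\partial}
\newcommand{\eone}{{\bf e}_1}
\newcommand{\jy}{\langle y\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Type II blow-up on a boundary circle]{Type II blow-up on a boundary circle by comparison and shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
$$
v_t=\Delta v+v^{\frac{d+1}{d-3}}\quad\hbox{in }\Omega\times(0,T),\qquad v=0\quad\hbox{on }\pp\Omega\times(0,T),
$$
in axially symmetric domains $\Omega\subset\R^d$, $d\ge7$. Del Pino, Musso and Wei used inner-outer gluing to find a solution with type II blow-up along a circle of the boundary. We give a short proof of their theorem, including the exact rate. The solution is selected by shooting from an explicit one-parameter family of initial data. One pair of barriers controls it outside the core of the bubble, and an elementary Liouville lemma controls it inside.
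\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with finite time singularities in the problem
\begin{equation}\label{P}
\begin{aligned}
v_t&=\Delta v+|v|^{p-1}v&&\hbox{in }\Omega\times(0,T),\\
v&=0&&\hbox{on }\pp\Omega\times(0,T),\\
v&>0&&\hbox{in }\Omega\times(0,T),
\end{aligned}
\end{equation}
where $p>1$ and $\Omega\subset\R^d$ is a smooth bounded domain. A solution that becomes unbounded as $t\to T$ has {\em type I} blow-up if
$$
(T-t)^{\frac1{p-1}}\|v(\cdot,t)\|_{L^\infty(\Omega)}
$$
stays bounded, as it does for the equation $v_t=v^p$. Otherwise it has {\em type II} blow-up.

\medskip
Which types can occur depends on the position of $p$ relative to the Sobolev and Joseph--Lundgren exponents
$$
p_S(d)=\frac{d+2}{d-2},\qquad
p_{JL}(d)=\begin{cases}\infty,&3\le d\le10,\\ 1+\frac4{d-4-2\sqrt{d-1}},&d\ge11.\end{cases}
$$
For $p<p_S(d)$ and $\Omega$ convex, Giga and Kohn \cite{GK} showed that only type I occurs. For $p>p_{JL}(d)$, Herrero and Vel\'azquez \cite{HV} found radial type II solutions in $\R^d$. Between the two exponents, Matano and Merle \cite{MM} excluded type II blow-up for radial solutions in a ball. The book \cite{QS} gives a full account.

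\medskip
Del Pino, Musso and Wei \cite{DMW} discovered that type II blow-up does occur in the intermediate range once radial symmetry is dropped. Their setting is as follows. The domain $\Omega$ is invariant under the rotations of the $(z_1,z_2)$-plane and under each reflection $z_i\mapsto-z_i$, $i=3,\dots,d$. It meets that plane and does not contain the origin. Then
$$
m=\inf\{r>0:\ (r,0,\dots,0)\in\Omega\}>0,
$$
and the circle $\Gamma=\{(z_1,z_2,0,\dots,0):\ z_1^2+z_2^2=m^2\}$ lies in $\pp\Omega$.

\begin{theorem}[del Pino, Musso and Wei \cite{DMW}]\label{teo1}
Let $d\ge7$, $p=\frac{d+1}{d-3}$, and let $\Omega$ be as above. For every small enough $T>0$, Problem \eqref{P} has a smooth solution $v$ which is uniformly bounded on the complement of each neighborhood of $\Gamma$, and for which
$$
\lim_{t\to T}(T-t)^\gamma\|v(\cdot,t)\|_{L^\infty(\Omega)}\in(0,\infty),\qquad \gamma=\frac{(d-3)(d-4)}{2(d-5)}.
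$$
\end{theorem}

The blow-up is of type II because $\gamma>\frac{d-3}4=\frac1{p-1}$. The exponent $p$ is critical in dimension $n=d-1$, and in each section transversal to $\Gamma$ the solution is close to a rescaling of the Aubin--Talenti bubble
$$
U(y)=\alpha_n(1+|y|^2)^{-\frac{n-2}2},\qquad\alpha_n=(n(n-2))^{\frac{n-2}4},
$$
which solves $\Delta U+U^p=0$ in $\R^n$.

\medskip
The proof in \cite{DMW} is by inner-outer gluing. It rests on the linear theory of Cort\'azar, del Pino and Musso \cite[Proposition 7.1]{CDM} and on three nested fixed point arguments, linked by Lipschitz estimates. We know of no other proof. The later constructions of blow-up along shrinking spheres \cite{DLMWZ,DMWZ26} also use gluing. For the energy approach to the flow near bubbles in $\R^n$, see \cite{CMR,KM}.

\medskip
Our purpose is to give a shorter proof. We start from true solutions of the Cauchy problem, so that only a priori bounds are needed. The scale and the center of the bubble are {\em defined} by two differential equations driven by the solution, and no orthogonality condition is imposed. A comparison argument for the nonlinear equation and a compactness argument then show that the solution can leave the bubbling regime only through one unstable mode. That mode is removed using the connectedness of an interval. No linearized parabolic operator has to be inverted, and there is no fixed point scheme. Besides textbook parabolic theory, the only result we quote is the classical description of the spectrum of $\Delta+pU^{p-1}$. Since the comparison takes place in $\Omega$ itself, domains that meet the axis $z_1=z_2=0$, such as spherical shells, need no separate treatment.

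\medskip
Several ingredients are borrowed. The ansatz of a bubble minus its mirror image, its elliptic correction and the limiting law of the parameters come from \cite{DMW}, where barriers are also used, for the linear outer problem. Estimates obtained from compactness and a Liouville theorem for ancient solutions are familiar in parabolic gluing \cite{BK,DDW,DMWZ20}, and Lemma \ref{liouville} is a variant of the Liouville results there. Defining a modulation parameter by a relaxation equation is the phase adaptation used for travelling waves by Stannat \cite{St}; see also \cite{SS}. Shooting on unstable modes is Wa\.zewski's method, applied to blow-up in \cite{HV,MZ} and many other works. Our contribution is the barrier \eqref{Ww} and the way these tools are combined.

\medskip
{\bf Notation.} We write $f\lesssim g$ if $f\le Cg$ with $C$ depending only on $n$ and $\Omega$, and $f\approx g$ if $f\lesssim g\lesssim f$. We set $\jy=(1+|y|^2)^{1/2}$ and $B_N=\{y\in\R^n:|y|<N\}$. Throughout,
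$$
n=d-1\ge6,\qquad p=\frac{n+2}{n-2}\le2,\qquad k=\frac{n-2}2\ge2,\qquad\nu=\frac1{n-4}\le\frac12 .
$$

\section{Scheme of the proof}\label{scheme}

By scaling we may take $m=1$. We look for $v(z,t)=u(x,t)$, where
$$
x=(x_1,\bar x)=\Big(\sqrt{z_1^2+z_2^2},\,z_3,\dots,z_d\Big)\in\R^n
$$
and $u$ is even in each of $x_2,\dots,x_n$. Let $\DD$ and $\Sigma$ be the images of $\Omega$ and $\pp\Omega$ under $z\mapsto x$. Functions on $\overline\DD=\DD\cup\Sigma$ will also be regarded as functions on $\overline\Omega$. The circle $\Gamma$ becomes the point $\eone=(1,0,\dots,0)$. Where $x_1>0$ the equation reads
\begin{equation}\label{eq}
Xu=\Delta u+f(u),\qquad X:=\pp_t-\frac1{x_1}\pp_{x_1},\qquad f(u):=|u|^{p-1}u,
\end{equation}
with $\Delta$ the Laplacian of $\R^n$. We shall obtain Theorem \ref{teo1} from the following description of the solution.

\begin{theorem}\label{teo2}
For every small enough $T>0$, Problem \eqref{P} has a solution $v(z,t)=u(x,t)$ such that, uniformly in $\overline\DD$ as $t\to T$,
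\begin{equation}\label{profile}
u=\la^{-k}\Big[(1+o(1))\,U\Big(\frac{x-\xi}\la\Big)-U\Big(\frac{x-\hat\xi}\la\Big)\Big]+O(1).
\end{equation}
Here $\xi=(1+h)\eone$, $\hat\xi=(1-h)\eone$ and, with $\ell>0$ given by \eqref{bell},
$$
h(t)=(T-t)(1+o(1)),\qquad\la(t)=\ell\,(T-t)^{\frac{n-3}{n-4}}(1+o(1)).
$$
\end{theorem}

\medskip
{\it Known facts}. \ From the standard theory \cite{QS} we use the maximum principle, interior parabolic estimates, and local well-posedness in the following form. A datum in $C(\overline\Omega)$ that vanishes on $\pp\Omega$ generates a unique solution, continuous up to $t=0$ and classical for $t>0$. The solution can be continued as long as it stays bounded. If it exists on $[0,t_1]$, so do the solutions with uniformly close data, and they depend continuously on the data in the uniform norm. It inherits the symmetries of the datum. If the datum is nonnegative and nonzero, the solution is positive and smooth in $\Omega$ for $t>0$.

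We also use the spectral properties of the self-adjoint operator
$$
L_0=\Delta+pU^{p-1}\quad\hbox{in }L^2(\R^n),
$$
stated for instance in \cite[Proposition 2.2]{CMR}. Its kernel is spanned by $kU+y\cdot\nabla U$ and $\pp_{y_1}U,\dots,\pp_{y_n}U$. Its spectrum in $(0,\infty)$ consists of one simple eigenvalue $\mu$, whose eigenfunction is positive, radial and exponentially decaying. We call this eigenfunction $Z_2$, normalize it by $\max Z_2=1$, and put
$$
Z_0=kU+y\cdot\nabla U=k\alpha_n(1-|y|^2)\jy^{-n},\qquad Z_1=\pp_{y_1}U .
$$
The functions $Z_0,Z_1,Z_2$ are linearly independent on $B_1$. We may therefore fix $\chi_0,\chi_1,\chi_2\in C_c^\infty(B_1)$ such that the functionals
$$
a_i(\phi)=\int_{\R^n}\phi\,\chi_i\,dy\qquad\hbox{satisfy}\qquad a_i(Z_j)=\delta_{ij},\quad i,j=0,1,2.
$$

\medskip
{\it The approximation}. \ Define
\begin{equation}\label{bell}
c_n=2^{2-n}\alpha_n,\qquad b=kc_n\frac{\int_{\R^n}U^p}{\int_{\R^n}Z_0^2},\qquad\ell=\Big(\frac{1+\nu}b\Big)^\nu .
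\end{equation}
Let $h_0>0$ be small. The parameters $(\la,h)$ range in the open set
$$
\OO=\{0<h<2h_0,\ \ \ell/4<q<4\ell\},\qquad q:=\la\,h^{-1-\nu}.
$$
Thus $\la/h\approx h^\nu$ is small. With $\xi,\hat\xi$ as in Theorem \ref{teo2}, we set
$$
y=\frac{x-\xi}\la,\qquad\rho=(\la^2+|x-\xi|^2)^{1/2}=\la\jy,\qquad\sigma=|x-\hat\xi|,
$$
and
$$
V=\alpha_n\la^k\rho^{2-n},\quad\ \bar V=\alpha_n\la^k\sigma^{2-n},\quad\ \omega=\la^k\rho^{-1}\sigma^{3-n+\nu},\quad\ A=\la^kh^{2-n}.
$$
Here $V=\la^{-k}U(y)$ is the bubble. The harmonic function $\bar V$ is the mirror image of its tail, and is close to the constant $c_nA$ near $\xi$. Fix a smooth radial function $0\le\eta\le1$, equal to $1$ on $B_{1/4}$ and supported in $B_{1/2}$, and let $\zeta=\eta(x-\eone)$. The approximate solution and the barrier are
\begin{equation}\label{Ww}
W=\zeta\,(V-\bar V),\qquad w=\zeta\omega+\kappa,\qquad\hbox{where }\kappa=1-h^{\nu/2}.
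\end{equation}
Let $\Phi$ be the smooth radial solution of
\begin{equation}\label{Phi}
L_0\Phi=bZ_0+c_n\,pU^{p-1},\qquad\Phi(0)=0.
\end{equation}
Given $u$ and $(\la,h)\in\OO$, we define the {\em remainder} $\phi$ by
\begin{equation}\label{phi}
u=W+A\,(\Phi+\phi)(y).
\end{equation}

\medskip
{\it The family of solutions and their parameters}. \ For $\beta\in[-1,1]$, let $u$ be the solution with initial datum
\begin{equation}\label{data}
u_0=\big[\,W+\eta_0A\,(\Phi+\beta Z_2)(y)-(1-\eta_0)\,w\,\big]_+,\qquad\eta_0=\eta\Big(\frac{x-\xi}h\Big),
\end{equation}
where the parameters have the values $h=h_0$, $\la=\ell h_0^{1+\nu}$. This datum is admissible by Lemma \ref{initial}. Starting from the same values, we let $\la(t),h(t)$ solve
\begin{equation}\label{ode}
\dot\la=-\frac{\la^{n-3}}{h^{n-2}}\,\big(b+a_0(\phi)\big),\qquad
\dot h=-\frac1{1+h}-\frac{\la^{n-3}}{h^{n-2}}\,a_1(\phi).
\end{equation}
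The function $u$ is already known here, and it enters only through the integrals $\int u(x,t)\chi_i(\frac{x-\xi}\la)\,dx$. These are smooth in $(\la,h)\in\OO$, and they and their $(\la,h)$-derivatives are continuous in $(\la,h,t,\beta)$. So \eqref{ode} is a system of ordinary differential equations, with a unique maximal $C^1$ solution that depends continuously on $\beta$.

\medskip
{\it Trapping}. \ Let $R\ge1$ be a constant, to be fixed in Section \ref{outer}. We call a time $t\ge0$ {\em trapped} if $u,\la,h$ exist on $[0,t]$ and satisfy there
\begin{equation}\label{trap}
\sup_{B_R}|\phi|\le2,\qquad\ell/2\le q\le2\ell,\qquad|a_2(\phi)|\le1 .
\end{equation}
Section \ref{approx} collects elementary bounds on the functions just defined. In Section \ref{outer} we show that $|u-W|\lesssim w$ in the whole domain at trapped times. In Section \ref{inner} we deduce that $\phi$ is almost a multiple of $Z_2$. Consequently only the third inequality in \eqref{trap} can break down, and in Section \ref{shoot} we choose $\beta$ so that it does not.

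\section{Estimates for the approximation}\label{approx}

In this section $h_0$ is small, $(\la,h)\in\OO$, and time plays no role. We begin with the geometry.

\begin{lemma}\label{geom}
The ball $|x-\xi|\le h/2$ is contained in $\DD$, and $\omega\approx A\jy^{-1}$ on it. In $\overline\DD$ we have
\begin{equation}\label{sizes}
\sigma\approx h+\rho,\qquad\bar V\lesssim\min\{V,A\},\qquad\omega\lesssim\min\{\sigma^\nu V,\ A\jy^{-1}\}.
\end{equation}
Moreover, $W\ge-w$ in $\overline\DD$ and $|W|\le w$ on $\Sigma$.
\end{lemma}

\begin{proof}
By the symmetries, the normal to $\pp\Omega$ at $(1,0,\dots,0)$ is parallel to the $z_1$-axis. By the definition of $m$, the inner normal points towards increasing $z_1$. Hence near $\eone$ the set $\DD$ has the form $\{x_1>1+\varphi(\bar x)\}$ with $\varphi(\bar x)=O(|\bar x|^2)$. This gives the inclusion of the ball, and also
$$
x_1-1\ge-C|x-\eone|^2\ \hbox{ in }\overline\DD,\qquad|x_1-1|\le C|x-\eone|^2\ \hbox{ on }\Sigma,
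$$
both inequalities being trivial away from $\eone$. Now
\begin{equation}\label{squares}
\sigma^2=h^2+|x-\eone|^2+2h(x_1-1),\qquad\rho^2=\sigma^2+\la^2-4h(x_1-1).
\end{equation}
The first identity yields $\sigma\approx h+|x-\eone|\approx h+\rho$, and hence the bound on $\bar V$. The bounds on $\omega$ follow from
$$
\frac\omega V=\frac{\sigma^\nu}{\alpha_n}\Big(\frac\rho\sigma\Big)^{n-3},\qquad\frac\omega A=\frac1{q\jy}\Big(\frac h\sigma\Big)^{n-3-\nu}.
$$
Since $\la^2/h^2+h\lesssim h^{2\nu}$, the second identity in \eqref{squares} gives $\rho/\sigma\le1+Ch^{2\nu}$ in $\overline\DD$ and $|\rho/\sigma-1|\lesssim h^{2\nu}$ on $\Sigma$. Thus
$$
V-\bar V\ge-Ch^{2\nu}\bar V\ \hbox{ in }\overline\DD,\qquad|V-\bar V|\le Ch^{2\nu}\bar V\ \hbox{ on }\Sigma.
$$
As $\omega/\bar V\approx\sigma^{1+\nu}/\rho\gtrsim h^\nu$, the last two assertions follow.
\end{proof}

The next lemma explains the choice of $\omega$. The errors of the approximation have sizes $V^{p-1}\bar V$ and $V/h$, and $-\Delta\omega$ dominates both, up to a term that will be integrable in time.

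\begin{lemma}\label{weight}
In $\overline\DD$ we have $-\Delta\omega\ge\nu\,\omega\rho^{-2}$ and $V^{p-1}\bar V\lesssim\omega\rho^{-2}$. Furthermore,
$$
V\lesssim h\,\omega\rho^{-2}\quad\hbox{if }\rho^{2-\nu}\le h,\qquad\quad V\lesssim h^{2\nu/3}\quad\hbox{if }\rho^{2-\nu}\ge h .
$$
\end{lemma}

\begin{proof}
Let $s=n-2-\nu$, $g_1=\rho^{-s}$ and $g_2=\sigma^{-s}$. Differentiation gives $\Delta g_1\le-s\nu\rho^{-2}g_1$ and $\Delta g_2\le0$. Since $\omega=\la^kg_1^\theta g_2^{1-\theta}$ with $\theta=1/s$,
$$
\frac{\Delta\omega}\omega=\theta\frac{\Delta g_1}{g_1}+(1-\theta)\frac{\Delta g_2}{g_2}-\theta(1-\theta)\Big|\nabla\log\frac{g_1}{g_2}\Big|^2\le-\frac\nu{\rho^2}.
$$
Next, using $V^{p-1}\approx\la^2\rho^{-4}$, $\rho\ge\la\approx h^{1+\nu}$ and $\sigma\approx h+\rho$, we get
$$
\frac{V^{p-1}\bar V}{\omega\rho^{-2}}\approx\frac{\la^2}{\rho\,\sigma^{1+\nu}}\lesssim1,\qquad
\frac{V}{h\,\omega\rho^{-2}}\approx\frac{\sigma^{n-3-\nu}}{h\,\rho^{n-5}}\lesssim\frac{h^{n-4-\nu}}{\la^{n-5}}+\frac{\rho^{2-\nu}}h=q^{5-n}+\frac{\rho^{2-\nu}}h .
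$$
Finally, if $\rho^{2-\nu}\ge h$ then $\la\rho^{-2}\lesssim h^{\nu(1-\nu)/(2-\nu)}\le h^{\nu/3}$, and $V=\alpha_n(\la\rho^{-2})^k$ with $k\ge2$.
\end{proof}

We turn to the correction $\Phi$ and the initial data.

\begin{lemma}\label{initial}
We have $|\Phi|\lesssim\jy^{-2}$. The datum \eqref{data} is continuous, vanishes on $\Sigma$, and satisfies $|u_0-W|\lesssim w$. Given $N$, if $h_0$ is small enough then $u_0$ is smooth and positive for $y\in B_N$, and $\phi(\cdot,0)=\beta Z_2$ there.
\end{lemma}

\begin{proof}
Let $g=O(\jy^{-4})$ be the right-hand side of \eqref{Phi}. Integration by parts gives $p\int U^{p-1}Z_0=-k\int U^p$, so $\int gZ_0=0$ by the choice of $b$. Hence, for $r=|y|\ge2$,
$$
r^{n-1}Z_0^2\,\Big(\frac\Phi{Z_0}\Big)'=\int_0^rgZ_0\,s^{n-1}ds=-\int_r^\infty gZ_0\,s^{n-1}ds=O(r^{-2}).
$$
As $|Z_0|\approx r^{2-n}$ there, we obtain $\Phi/Z_0=O(r^{n-4})$ and $\Phi=O(r^{-2})$.

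On $\Sigma$ we have $u_0=[W-w]_+=0$ by Lemma \ref{geom}. The same lemma gives
$$
|u_0-W|\le|u_0-W_+|+w\le\eta_0A\,|\Phi+\beta Z_2|+2w\lesssim w .
$$
For $y\in B_N$ and $h_0$ small we have $\eta_0=\zeta=1$, and the bracket in \eqref{data} equals $\la^{-k}\big(U+O((\la/h)^{n-2})\big)>0$. This proves the last assertion.
\end{proof}

In particular $t=0$ is trapped when $h_0$ is small.

\section{Controlling the outer region}\label{outer}

We first record how the parameters move. At a trapped time $|a_i(\phi)|\lesssim1$, with a constant independent of $R$ because $\chi_i$ is supported in $B_1$. Since $\la^{n-3}h^{2-n}=q^{n-4}\la/h$, system \eqref{ode} gives
\begin{equation}\label{speeds}
|\dot\la|+\Big|\dot h+\frac1{1+h}\Big|\lesssim\frac\la h,\qquad\hbox{so that}\quad\dot h=-1+O(h^\nu)\le-\frac12 .
\end{equation}
On $\overline\DD\cap\operatorname{supp}\zeta$, where $x_1\ge\frac12$, it follows that
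$$
|X(x-\xi)|=\Big|\dot h+\frac1{x_1}\Big|\lesssim\frac\la h+|x-\xi|\lesssim\frac\rho h,\qquad|X(x-\hat\xi)|\lesssim1\lesssim\frac\sigma h .
$$
Thus $|XF|\lesssim F/h$ for $F=\la,h,\rho,\sigma$, and therefore for products of their powers. In particular, on the same set,
\begin{equation}\label{X}
|XF|\lesssim F/h\quad\hbox{for }F=V,\ \bar V,\ \omega,\ A,\qquad\hbox{and}\qquad|Xy|\lesssim\jy/h .
\end{equation}

\begin{prop}\label{barrier}
There are $R,K\ge1$, depending only on $n$ and $\Omega$, such that for all small $h_0$, all $\beta\in[-1,1]$ and all trapped times,
\begin{equation}\label{global}
|u-W|\le Kw\quad\hbox{in }\overline\DD .
\end{equation}
\end{prop}

\begin{proof}
We choose first $R$, then $K$, then $h_0$. The implicit constants in this proof depend on none of them. For $|y|\le R$, \eqref{phi}, \eqref{trap} and Lemma \ref{geom} give $|u-W|\lesssim A\lesssim Rw$. So if $K\ge CR$ with $C$ large, \eqref{global} holds for $|y|\le R$. By Lemmas \ref{geom} and \ref{initial} it then also holds on $\Sigma$ and at $t=0$. By the comparison principle, applied in the part of $\Omega$ where $|y|>R$, it suffices to prove there that
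$$
S_\pm:=\pm\big[(\pp_t-\Delta_z)(W\pm Kw)-f(W\pm Kw)\big]\ge0 .
$$
Recall that $\pp_t-\Delta_z=X-\Delta$ on $\operatorname{supp}\zeta$. Off this set, and in particular near the axis, $W\pm Kw=\pm K\kappa$ depends only on $t$. Note also that $\dot\kappa\ge\frac\nu4h^{\nu/2-1}$ by \eqref{speeds}.

\medskip
{\it The region $\rho^{2-\nu}\ge h$}. \ Here $V+\bar V+\omega\lesssim h^{2\nu/3}$, by \eqref{sizes} and Lemma \ref{weight}. Hence $|f(W\pm Kw)|\lesssim K^2$ and, by \eqref{X}, $|XW|+|X(\zeta\omega)|\lesssim h^{2\nu/3-1}$. Where $\nabla\zeta\ne0$ we have $\rho\approx\sigma\approx1$, so that $\Delta W=-\zeta V^p+O(1)=O(1)$ and $\Delta w=\zeta\Delta\omega+O(1)\le C$. Therefore, for $h_0$ small,
$$
S_\pm\ge\tfrac\nu4Kh^{\nu/2-1}-CK^2h^{2\nu/3-1}>0 .
$$

\medskip
{\it The region $\rho^{2-\nu}\le h$, $|y|>R$}. \ Here $\sigma$ and $\rho^2/h\le\rho^\nu$ tend to $0$ uniformly as $h_0\to0$. So we may assume that $\zeta=1$ and, by \eqref{sizes}, that $K\omega\le V$. Since $\Delta W=-V^p$,
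$$
S_\pm\ge K(-\Delta\omega+\dot\kappa)-K|X\omega|-|XW|-|f(W\pm Kw)-V^p| .
$$
By \eqref{X} and Lemma \ref{weight},
$$
K|X\omega|+|XW|\lesssim(K\omega+V)/h\lesssim(K\rho^\nu+1)\,\omega\rho^{-2}.
$$
For the nonlinear term we use the mean value theorem, $p-1\le1$, the bound $V^{p-1}\lesssim R^{-2}\rho^{-2}$ and Lemma \ref{weight}:
\begin{align*}
|f(W\pm Kw)-V^p|&\lesssim(V^{p-1}+K)(\bar V+K\omega+K)\\
&\lesssim V^{p-1}(\bar V+K\omega)+K^2(V+1)\\
&\lesssim(1+KR^{-2}+K^2h)\,\omega\rho^{-2}+K^2 .
\end{align*}
Altogether,
$$
S_\pm\ge\big[\nu K-C(1+KR^{-2}+K\rho^\nu+K^2h)\big]\omega\rho^{-2}+\big[\tfrac\nu4Kh^{\nu/2-1}-CK^2\big].
$$
Fix $R$ with $CR^{-2}\le\nu/2$. Then fix $K\ge4C/\nu$, as large as was required at the start of the proof. Both brackets are positive when $h_0$ is small.
\end{proof}

From now on $R$ and $K$ are fixed.

\section{Controlling the inner region}\label{inner}

In the time variable $\tau$ given by $d\tau=\la^{-2}dt$, the remainder will be seen to satisfy, up to small errors,
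\begin{equation}\label{limit}
\phi_\tau=\LL\phi,\qquad\LL\phi:=L_0\phi-a_0(\phi)Z_0-a_1(\phi)Z_1 .
\end{equation}
Observe that $\LL Z_0=-Z_0$, $\LL Z_1=-Z_1$ and $\LL Z_2=\mu Z_2$. The purpose of \eqref{ode} is exactly this damping of the two neutral modes.

\begin{lemma}\label{liouville}
Let $\phi$ be continuous in $\R^n\times(-\infty,0]$ and even in $y_2,\dots,y_n$, with $\jy\phi$ bounded. If $\phi$ solves \eqref{limit} in the sense of distributions, then $\phi=c\,e^{\mu\tau}Z_2$ for a constant $c$.
\end{lemma}

\begin{proof}
Let $E=\operatorname{span}\{Z_0,Z_1,Z_2\}$. We claim that {\em if $\psi$ has the same continuity, symmetry and decay as $\phi$, and solves $\psi_\tau=L_0\psi$, then $\psi(\cdot,\tau)\in E$ for all $\tau$.}

Write Duhamel's formula for the heat equation on $[\tau-s,\tau]$, with source $pU^{p-1}\psi$, and let $s\to\infty$. Since $e^{s\Delta}\jy^{-1}\to0$, the function $M=\sup_\tau|\psi(\cdot,\tau)|$ satisfies
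$$
M\lesssim|y|^{2-n}*(\jy^{-4}M).
$$
Now $|y|^{2-n}*\jy^{-2-\theta}=O(\jy^{-\theta})$ for $0<\theta<n-2$. Finitely many iterations therefore give $M=O(\jy^{-\theta})$ for each $\theta<n-2$. As $n>4$, we get $M\in L^2(\R^n)$. By uniqueness of bounded solutions, $\psi(\cdot,\tau)=e^{sL_0}\psi(\cdot,\tau-s)$ for all $s>0$. Hence, for any $\delta>0$, the spectral projection of $\psi(\cdot,\tau)$ on $(-\infty,-\delta]$ has norm at most $e^{-\delta s}\|M\|_{L^2}$ for all $s$, and so vanishes. Thus $\psi(\cdot,\tau)\in\ker L_0\oplus\R Z_2$, and the claim follows by evenness.

\medskip
By interior estimates on unit cylinders, applied to \eqref{limit} and its $y$-derivatives, each $y$-derivative of $\phi$ is continuous and $O(\jy^{-1})$, uniformly in $\tau$. Since $L_0Z_0=L_0Z_1=0$, the claim applies to $\psi=L_0\phi$, so $L_0\phi(\cdot,\tau)\in E$. For $j=0,1$, the function $L_0(\eta(y/N)Z_j)$ is $O(N^{-n})$ and is supported where $|y|\approx N$. Consequently
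$$
\int Z_j\,L_0\phi=\lim_{N\to\infty}\int\phi\,L_0\big(\eta(y/N)Z_j\big)=0 .
$$
As $Z_0,Z_1,Z_2$ are orthogonal, for each fixed $\tau$ there is $c'$ with $L_0(\phi(\cdot,\tau)-c'Z_2)=0$. The claim, applied to this stationary solution, shows that $\phi(\cdot,\tau)\in E$. Equation \eqref{limit} now gives
$$
\phi=e^{-\tau}(c_0Z_0+c_1Z_1)+c\,e^{\mu\tau}Z_2,
$$
and boundedness as $\tau\to-\infty$ forces $c_0=c_1=0$.
\end{proof}

In the rest of the paper, $o(1)$ denotes a quantity, evaluated at a trapped time $t$, which tends to $0$ as $h(t)\to0$, {\em uniformly with respect to $h_0$, $\beta$ and $t$}. Since $h(t)\le h_0$, such a quantity is small at all trapped times when $h_0$ is small.

\begin{prop}\label{rigid}
At trapped times,
$$
\|\phi-a_2(\phi)Z_2\|_{L^\infty(B_R)}=o(1),\qquad\la^2\frac d{dt}a_2(\phi)=\mu\,a_2(\phi)+o(1).
$$
\end{prop}

\begin{proof}
By \eqref{global}, \eqref{sizes} and the decay of $\Phi$,
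\begin{equation}\label{decay}
|\phi|\lesssim\jy^{-1}+A^{-1},\qquad\hbox{where }A^{-1}\approx h^{k(1-\nu)}=o(1).
\end{equation}
Fix $N\ge R$ and consider $y\in B_N$, with $h$ small. The error terms below may depend on $N$. In this region $\zeta=1$, and $\psi=u-W=A(\Phi+\phi)$ satisfies
$$
X\psi=\Delta\psi+(u^p-V^p)-XV+X\bar V .
$$
We multiply this equation by $\la^2/A$, which turns $\Delta\psi$ into $\Delta_y(\Phi+\phi)$. From \eqref{X}, \eqref{decay} and $\la^2/h=o(1)$,
$$
\frac{\la^2}AX\psi=\phi_\tau+o(1)\cdot\nabla\phi+o(1),\qquad\frac{\la^2}AX\bar V=o(1).
$$
Since $\sigma/h=2+o(1)$, we have $\la^ku=U+\varepsilon(\Phi+\phi-c_n+o(1))$ with $\varepsilon=\la^kA=(\la/h)^{n-2}=o(1)$. As $kp=k+2$, this gives
$$
\frac{\la^2}A(u^p-V^p)=\frac{(\la^ku)^p-U^p}\varepsilon=pU^{p-1}(\Phi+\phi-c_n)+o(1).
$$
Finally, by \eqref{ode} and $\frac1{x_1}=\frac1{1+h}+O(\la)$,
$$
-\frac{\la^2}AXV=\frac{h^{n-2}}{\la^{n-3}}\Big[\dot\la Z_0+\Big(\dot h+\frac1{x_1}\Big)Z_1\Big]=-(b+a_0(\phi))Z_0-a_1(\phi)Z_1+O(h).
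$$
The terms containing $\Phi$, $b$ and $c_n$ cancel by \eqref{Phi}, and we are left with
\begin{equation}\label{perturbed}
\phi_\tau=\LL\phi+o(1)\cdot\nabla\phi+o(1)\quad\hbox{in }B_N .
\end{equation}
This holds at $t=0$ too, because $u_0$ is smooth and positive in the region considered.

\medskip
Now take any sequence of our solutions, with parameters $h_{0,i},\beta_i$, and trapped times $t_i$ with $h_i(t_i)\to0$. It is enough to prove the two assertions along a subsequence. Normalize $\tau$ so that $t=t_i$ corresponds to $\tau=0$, and let $-\tau_i$ correspond to $t=0$. Since $|dh/d\tau|=\la^2|\dot h|\le h$, we have $h_i\le e^{|\tau|}h_i(t_i)$ on $[-\tau_i,0]$. For $\tau<-\tau_i$ we define
$$
\phi_i=\beta_i\,e^{\mu(\tau+\tau_i)}Z_2,
$$
which is an exact solution of \eqref{limit}. If $\tau_i\le N$ and $i$ is large, then $h_{0,i}\le e^Nh_i(t_i)$ is small, and by Lemma \ref{initial} the two definitions of $\phi_i$ agree on $B_N$ at $\tau=-\tau_i$. So in all cases $\phi_i$ satisfies \eqref{decay} and \eqref{perturbed} in $B_N\times(-N,0]$, with errors that tend to $0$ uniformly as $i\to\infty$.

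Interior $W^{2,1}_r$ estimates with $r>n+2$ give a subsequence along which $\phi_i$ and $\nabla\phi_i$ converge locally uniformly in $\R^n\times(-\infty,0]$. The limit satisfies the hypotheses of Lemma \ref{liouville}. Hence, at $\tau=0$, we have $\phi_i\to cZ_2$ in $C^1(\overline{B_R})$ and $a_2(\phi_i)\to c$. This is the first assertion. For the second, we test \eqref{perturbed} against $\chi_2$ at $\tau=0$:
$$
\frac d{d\tau}a_2(\phi_i)=\int\phi_i\,L_0\chi_2+o(1)\longrightarrow c\int\chi_2\,L_0Z_2=\mu c. \qedhere
$$
\end{proof}

\section{Choosing the initial condition}\label{shoot}

Proposition \ref{rigid} implies $a_0(\phi)=o(1)$. Together with \eqref{ode}, \eqref{speeds} and \eqref{bell}, this gives at trapped times
\begin{equation}\label{q}
h\,\frac{\dot q}q=h\,\frac{\dot\la}\la-(1+\nu)\dot h=b\,(\ell^{n-4}-q^{n-4})+o(1).
\end{equation}
Using Proposition \ref{rigid} and \eqref{q}, we now fix $h_0$ so small that, for every $\beta$ and at every trapped time,
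\begin{itemize}
\item[(i)] $\sup_{B_R}|\phi|\le3/2$;
\item[(ii)] $\dot q>0$ if $q=\ell/2$, and $\dot q<0$ if $q=2\ell$;
\item[(iii)] $\pm\frac d{dt}a_2(\phi)>0$ if $a_2(\phi)=\pm1$.
\end{itemize}
Let $T_\beta$ be the supremum of the trapped times. By \eqref{speeds}, $h$ decreases on $[0,T_\beta)$ and $T_\beta\le2h_0$.

\begin{prop}\label{choice}
There is $\beta\in(-1,1)$ such that $T_\beta>0$ and $h(t)\to0$ as $t\to T_\beta$.
\end{prop}

\begin{proof}
Since $q(0)=\ell$, (i) and (ii) show that the first two conditions in \eqref{trap} hold strictly at all trapped times. By (iii), the equality $|a_2(\phi)|=1$ can hold at a trapped time only if that time is $T_\beta$. In particular $T_{\pm1}=0$.

Suppose the proposition is false. Then for each $\beta\in[-1,1]$ the pair $(\la,h)$ stays in a compact subset of $\OO$ at trapped times, and $u$ stays bounded by \eqref{global}. So $u,\la,h$ continue beyond $T_\beta$, and $T_\beta$ is trapped. By maximality, $a_2(\phi)=\pm1$ at $T_\beta$. This sign splits $[-1,1]$ into two disjoint sets $I_+\ni1$ and $I_-\ni-1$.

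Let $\beta\in I_+$. By (iii) there is $t_1>T_\beta$ such that $u,\la,h$ exist on $[0,t_1]$, with $a_2(\phi)>-1$ on this interval and $a_2(\phi)>1$ at $t_1$. By continuous dependence, the same is true for all $\beta'$ near $\beta$. Then $T_{\beta'}<t_1$ and $\beta'\in I_+$. Thus $I_+$ is relatively open, and likewise $I_-$. This contradicts the connectedness of $[-1,1]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{teo1} and \ref{teo2}]
Take $\beta$ from Proposition \ref{choice} and write $T_*=T_\beta$. The solution $u$ is positive for $t>0$, since $u_0\ge0$ and $u_0\not\equiv0$. As $t\to T_*$ we have $\dot h\to-1$ by \eqref{speeds}, so $h=(T_*-t)(1+o(1))$. The variable $s=\int_0^tdt'/h(t')$ therefore tends to infinity, and \eqref{q} reads
$$
\frac d{ds}\log q=b\,(\ell^{n-4}-q^{n-4})+o(1).
$$
Outside any given neighborhood of $q=\ell$, the right-hand side is eventually bounded away from zero and has the sign of $\ell-q$. Hence $q\to\ell$, that is,
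$$
\la=\ell\,(T_*-t)^{1+\nu}(1+o(1)),\qquad1+\nu=\frac{n-3}{n-4}.
$$

By \eqref{global} and \eqref{sizes},
\begin{equation}\label{final}
|u-(V-\bar V)|\lesssim\sigma^\nu V+1\quad\hbox{in }\overline\DD\times[0,T_*).
\end{equation}
The term $\sigma^\nu V$ is $o(1)V$ where $\rho^{2-\nu}\le h$, and it is bounded elsewhere by Lemma \ref{weight}. Also
$$
\la^{-k}U\Big(\frac{x-\hat\xi}\la\Big)=\bar V\,\Big(1+\frac{\la^2}{\sigma^2}\Big)^{-k}=\bar V+o(1)V .
$$
This proves \eqref{profile}.

Outside any neighborhood of $\eone$, the functions $V$ and $\bar V$ stay bounded on $[0,T_*)$, and by \eqref{final} so does $u$. Since $\la^k\bar V\lesssim\la^kA\to0$ and $\xi\in\DD$, expansion \eqref{profile} gives $\la^k\|u(\cdot,t)\|_{L^\infty}\to U(0)=\alpha_n$. As $k(1+\nu)=\gamma$, we conclude that
$$
\lim_{t\to T_*}(T_*-t)^\gamma\|u(\cdot,t)\|_{L^\infty}=\alpha_n\ell^{-k}.
$$
Finally, for any $T\in(0,T_*)$, the function $v(z,t)=u(x,t+T_*-T)$ solves \eqref{P} and has all the stated properties.
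\end{proof}

\begin{remark}
In \cite[Theorem 2]{DMW} (arXiv version) the factor $1+o(1)$ multiplies the difference of the two bubbles. For a general domain the error has to be measured against the first bubble, as in \eqref{profile}. Indeed, if $D^2\varphi(0)\ne0$ in the proof of Lemma \ref{geom}, there are points of $\Sigma$ with $|\bar x|=h$ and $|x_1-1|\approx h^2$. At these points $u=0$, whereas the difference of the bubbles has size $hA$, which is unbounded when $n\ge7$.
\end{remark}

\end{document}
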